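\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ga}{\gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\bd}{\partial}

\title{Finitely many length inequalities define a fundamental cell\\
for the modular group in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maskit constructed a fundamental domain, defined by finitely many length
inequalities, for the modular group of a closed surface of genus
$g\geq 2$. His construction leaves the topology of the domain open. We
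construct another such domain and prove that it is a cell. In
Fenchel--Nielsen coordinates it is the part of an explicit convex
polyhedral cone that lies between the vertex and a hypersurface which
meets every ray once. We give a list of at most $g^{Cg}$ inequalities
that define it, where $C$ is an absolute constant. Each inequality
compares the lengths of two simple closed geodesics, or of two pairs of
them.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction and preliminaries}

The classical fundamental domain for the modular group of the torus is
cut out by finitely many comparisons between lengths of closed geodesics,
and it is a cell. We construct a domain with both properties for closed
surfaces of every genus $g\geq 2$.

Maskit~\cite{Mas} obtained the first property in every genus, by choosing
a shortest chain of $2g$ geodesics. For $g=2$ Griffiths showed that 27
inequalities define Maskit's domain~\cite{Gri1}, and he studied its
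side-pairing elements~\cite{Gri2}. He noted that these would give a
presentation of the modular group if the domain could be shown to satisfy
certain topological conditions. Semmler~\cite{Sem} gave another domain in
genus 2. The domain of McCarthy and Papadopoulos~\cite{MP} is a Dirichlet
region for the Teichm\"uller metric, so its sides are not given by
hyperbolic lengths. For coarser forms of reduction theory see
Keen~\cite{Keen} and Leuzinger~\cite{Leu}. Penner's cell
decomposition~\cite{Pen} needs a puncture. As far as we know, for closed
surfaces of arbitrary genus, no fundamental domain defined by length
inequalities has been shown to be a cell, or even to be connected.

Let $\cS$ be a closed oriented surface of genus $g\geq 2$, with
Teichm\"uller space $\cT_g$ and modular group $\Mod_g$. A {\em fundamental
domain} is a closed subset of $\cT_g$ whose translates cover $\cT_g$, and
whose interior is moved off itself by every element that acts
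non-trivially. A {\em cell} is a space homeomorphic to a closed half-space
in $\R^{6g-6}$. A {\em multicurve} is a finite collection of disjoint
essential simple closed curves, up to isotopy; parallel components are
allowed. We write $l_X(\beta)$, or $l(\beta)$, for the total length of the
geodesics that represent $\beta$ on $X\in\cT_g$. We write $i(\cdot,\cdot)$
for geometric intersection number.

A {\em ladder} is an isotopy class of sequences $Y_0,\ldots,Y_m$ of
compact subsurfaces of $\cS$, each in the interior of the next, such that
$m\leq 2g-2$ and:
\begin{itemize}
\item $Y_k$ and $\cS\setminus Y_k$ are connected, and $\chi(Y_k)=-k$;
\item $Y_k$ has two boundary curves if $k$ is even, and one if $k$ is odd.
\end{itemize}
Thus $Y_0$ is a non-dividing annulus, and $Y_k$ is obtained from $Y_{k-1}$
by adding a pair of pants $Q_k$. The ladder is {\em complete} if $m=2g-2$.
In that case $\cS\setminus Y_m$ is an annulus, and the boundary curves of
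the ladder form a pants decomposition once we drop the repetitions in
$\bd Y_0$ and $\bd Y_m$. By the classification of surfaces, every ladder
extends to a complete one and $\Mod_g$ is transitive on complete ladders.
It is still transitive if we order the two curves of $\bd Y_{2j}$ for each
$j=1,\ldots,g-2$.

A {\em rival} of $Y_k$ is a subsurface $Y'$ such that
$Y_0,\ldots,Y_{k-1},Y'$ is a ladder. A ladder is {\em minimal} on $X$ if
$$l_X(\bd Y_k)\leq l_X(\bd Y')$$
for every $k$ and every rival $Y'$ of $Y_k$. Only finitely many
multicurves have length below a given bound at some point of a given
compact subset of $\cT_g$. In particular every $X$ carries a complete
minimal ladder.

Our domain consists of the points at which a fixed complete ladder is
minimal and the twists about its curves are as small as possible. The
successive choice of shortest curves is Maskit's, and growing a subsurface
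by pairs of pants comes from the proof of Bers' theorem
in~\cite[Chapter~5]{Bus}. The advantage of a ladder over a chain is that
its curves are disjoint. They can therefore all be shrunk at the same
rate, while no other curve shrinks faster. This determines the shape of
the domain. It also shows that we need only those inequalities that become
equalities somewhere on the domain, and we control these by
cut-and-paste.

\section{Fenchel--Nielsen coordinates and the main result}

Let $P=\{\ga_1,\ldots,\ga_{3g-3}\}$ be a pants decomposition. Choose an
orientation-reversing involution $r$ of $\cS$ which preserves each curve
of $P$ and each pair of pants, and whose fixed set $\Sigma$ cuts each pair
of pants into two hexagons. This choice gives Fenchel--Nielsen coordinates
$$(l,\tau)\colon\cT_g\longrightarrow(0,\infty)^{3g-3}\times\R^{3g-3},$$
where $l_i=l(\ga_i)$ and the twists $\tau_i$ are measured in units of
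length. The {\em seams} of a pair of pants are the three common
perpendiculars between its boundary geodesics. On $X=(l,\tau)$ the curves
of $\Sigma$ are represented by the $6g-6$ seams together with two segments
of signed length $\tau_i$ along each $\ga_i$. The involution $r$ acts by
$(l,\tau)\mapsto(l,-\tau)$. We identify $\cT_g$ with its image and write
$$tX=(tl,t\tau),\qquad t>0 .$$

We now fix a {\em standard} complete ladder $Y_0,\ldots,Y_{2g-2}$ and
number the curves of its pants decomposition $P$ as they appear. So
$\ga_1$ is the core of $Y_0$, the curve $\ga_{3g-3}$ is the core of
$\cS\setminus Y_{2g-2}$, and
$$\bd Y_{2j-1}=\ga_{3j-1}\quad(1\leq j\leq g-1),\qquad
\bd Y_{2j}=\ga_{3j}\cup\ga_{3j+1}\quad(1\leq j\leq g-2).$$
To be concrete, let $\cS$ be the double of a disc with $g$ holes in a
horizontal row, and let $r$ exchange the two halves. The curves $\ga_1$
and $\ga_{3g-3}$ are the doubles of horizontal arcs from the first and
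last holes to the outer boundary. The other curves are the doubles of
vertical arcs: one between each two consecutive holes, and one above and
one below each of the remaining holes. Put $\Omega=P\cup\Sigma$.

The curves $\ga_2$ and $\ga_{3g-4}$ bound one-holed tori. For these curves
let $T_i$ be the half twist, which is the elliptic involution inside the
torus and the identity outside, and put $\omega_i=1/2$. For the other
curves let $T_i$ be the Dehn twist and put $\omega_i=1$. Then $T_i$
changes $\tau_i$ by $\omega_il_i$ and fixes all other coordinates.

Choose an $r$--invariant simple closed curve $\alpha_i$ that crosses
$\ga_i$ essentially and misses the rest of $P$. Its length is independent
of the other twists. As a function of $\tau_i$ it is even, by symmetry,
and strictly convex~\cite{Ker}. Hence
\begin{equation}\label{box}
l(\alpha_i)\leq l(T_i\alpha_i),\ l(T_i^{-1}\alpha_i)
\quad\Longleftrightarrow\quad |\tau_i|\leq\omega_il_i/2 .
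\end{equation}

We define $\cF_g\subset\cT_g$ to be the set of points at which the
standard ladder is minimal, the inequalities~\eqref{box} hold, and
$l_{3j}\leq l_{3j+1}$ for $1\leq j\leq g-2$. Our main result describes
this set.

\begin{theorem}\label{main}
The set $\cF_g$ is a fundamental domain for $\Mod_g$. It is defined by the
following inequalities, which number at most $g^{Cg}$ for an absolute
constant $C$:
\begin{enumerate}
\item[\rm(a)] $l(\alpha_i)\leq l(T_i^{\pm1}\alpha_i)$ for
$1\leq i\leq 3g-3$;
\item[\rm(b)] $l(\ga_1)\leq l(\ga_{3g-3})$, and
$l(\ga_1)\leq l(\ga_{3j})\leq l(\ga_{3j+1})$ for $1\leq j\leq g-2$;
\item[\rm(c)] $l(\bd Y_k)\leq l(\bd Y')$ for $0\leq k\leq 2g-2$ and each
rival $Y'$ of $Y_k$ such that $i(\bd Y',P)>0$ and
$i(\bd Y',\Omega)\leq 10^6g^5$.
\end{enumerate}
Let $\cC$ be the convex polyhedral cone that {\rm(a)} and {\rm(b)} define
in Fenchel--Nielsen coordinates, and let $\cB=\cC\cap\{l_1=1\}$. There is
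a continuous function $h\colon\cB\to(0,\infty)$ such that
$$\cF_g=\{\,tU:\ U\in\cB,\ 0<t\leq h(U)\,\}.$$
In particular $\cF_g$ is a cell.
\end{theorem}

The vertex of the cone plays the part of the cusp of the modular triangle,
the inequalities (a) play the part of its vertical sides, and the graph of
$h$ plays the part of its circular side. Since $\cF_g$ is connected, it
gives a presentation of the modular group.

\begin{corollary}\label{presentation}
The translates of $\cF_g$ form a locally finite family. The set
$E=\{\varphi\in\Mod_g:\cF_g\cap\varphi\cF_g\neq\emptyset\}$ has at most
$g^{Cg}$ elements. The group $\Mod_g$ has a presentation with generators
$[\varphi]$, for $\varphi\in E$, and relations
$[\varphi][\psi]=[\varphi\psi]$ whenever
$\cF_g\cap\varphi\cF_g\cap\varphi\psi\cF_g\neq\emptyset$.
\end{corollary}

The same method gives an invariant tiling of $\cT_g$ by cells that
involves no choices. For any pants decomposition $P$ let $\cV(P)$ be the
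set of points at which $P$ has the least total length among all pants
decompositions.

\begin{theorem}\label{tiles}
The sets $\cV(P)$ cover $\cT_g$ and have disjoint interiors. Each of them
is a cell.
\end{theorem}

We do not claim that the list in Theorem~\ref{main} is irredundant, and we
have not tried to make it compete with Griffiths' 27 inequalities in genus
2. We do not know whether the order $g^{Cg}$ is best possible. Our method
does not decide whether Maskit's own domain is a cell.

\section{Length inequalities for rays and ladders}

We need two facts about lengths. The first concerns the rays $t\mapsto tX$
in the coordinates of an arbitrary pants decomposition $P$. It rests on
Thurston's stretch maps~\cite[Section~4]{Thu}, which we use in the
following form.

\begin{theorem}[Thurston]\label{stretch}
Extend $P$ to a maximal geodesic lamination $\lambda$ by adding three
spiralling leaves in each pair of pants. For each $X\in\cT_g$ there is a
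smooth path $X_t$, $t\geq1$, with $X_1=X$, and there are $t$--Lipschitz
homeomorphisms $X\to X_t$ that respect the markings. They multiply arc
length along $\lambda$ by $t$. On each complementary ideal triangle they
are given by a map that depends only on $t$.
\end{theorem}

The next lemma comes from averaging two stretch directions. Closely
related deformations, built from explicit Lipschitz maps of hexagons, were
studied by Papadopoulos and Th\'eret~\cite{PT} and by Papadopoulos and
Yamada~\cite{PY}.

\begin{lemma}\label{scaling}
For every multicurve $\beta$ and every $X\in\cT_g$ the function
$t\mapsto l_{tX}(\beta)/t$ is non-increasing on $(0,\infty)$. It is
strictly decreasing if $i(\beta,P)>0$.
\end{lemma}

\begin{proof}
Let $X=(l,\tau)$. The stretch map multiplies each $l_i$ by $t$, and it
multiplies signed distances along $\ga_i$ by $t$. It need not carry seams
to seams. However, the foot of a seam of $X_t$ is displaced from the image
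of the old foot by an amount that depends only on $t$ and on the boundary
lengths of that pair of pants. Therefore
$$X_t=(tl,\ t\tau+f(l,t)),$$
where $f$ does not depend on $\tau$ and $f(l,1)=0$. If we reflect by $r$,
stretch, and reflect again, we obtain a second path
$$X'_t=(tl,\ t\tau-f(l,t)).$$
Along both paths the length of $\beta$ is at most $t\,l_X(\beta)$ for
$t\geq1$. The mean of their tangent vectors at $t=1$ is the tangent vector
of $tX$. So
$$\frac{d}{dt}\Big|_{t=1}l_{tX}(\beta)\leq l_X(\beta).$$
This holds at every $X$, which proves the first assertion.

If $i(\beta,P)>0$ then $l_{tX}(\beta)\to\infty$ as $t\to0$, by the collar
lemma~\cite[Chapter~4]{Bus}. So the real analytic function
$l_{tX}(\beta)/t$ is not constant. Being non-increasing, it is strictly
decreasing.
\end{proof}

\begin{corollary}\label{roof}
Consider a family of inequalities $l(\mu)\leq l(\beta)$. Suppose that the
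multicurves $\mu$ are finite in number and consist of curves of $P$, and
that each $\beta$ is a multicurve with $i(\beta,P)>0$. Let $H\subset\cT_g$
be the set of solutions. Let $B\subset\cT_g$ be such that no ray
$\{tU:t>0\}$ with $U\in B$ lies entirely in $H$.

Then there is a continuous function $h\colon B\to(0,\infty)$ such that
$tU\in H$ if and only if $t\leq h(U)$. Moreover, for each $U\in B$, one of
the inequalities is an equality at $h(U)U$ and fails at $tU$ for all
$t>h(U)$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{roof}]
Let $\rho(X)$ be the infimum of the ratios $l_X(\beta)/l_X(\mu)$, so that
$H=\{\rho\geq1\}$. Locally $\rho$ is the minimum of finitely many of these
ratios. It is therefore attained and continuous. Since
$l_{tU}(\mu)=t\,l_U(\mu)$, Lemma~\ref{scaling} shows that each ratio is
strictly decreasing along rays. Hence so is $\rho$.

By the collar lemma $\rho(tU)\to\infty$ as $t\to0$, and by hypothesis
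$\rho(tU)<1$ for some $t$. So $\rho(tU)=1$ has exactly one solution
$t=h(U)$. Continuity and strict monotonicity of $\rho$ show that $h$ is
continuous. Any inequality whose ratio is $1$ at $h(U)U$ has the last
property.
\end{proof}

The second fact says that the curves of a minimal ladder become more
complicated only at a linear rate. A {\em minimising segment} is a geodesic
arc that is a shortest path in $X$ between its endpoints.

\begin{theorem}\label{crossing}
Let $Y_0,\ldots,Y_m$ be a minimal ladder on $X$, and let $c$ be a
minimising segment transverse to its boundary geodesics. Let $n_k$ be the
number of points in which $c$ meets the geodesics of $\bd Y_k$, a repeated
geodesic being counted twice. Then $n_k\leq 4+18k$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{crossing}]
This is given at the end of Section~\ref{proofs}.
\end{proof}

We return to the standard ladder and its curve system $\Omega$.

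\begin{corollary}\label{bounded}
Let $X\in\cF_g$.
\begin{enumerate}
\item[\rm(i)] If $Y'$ is a rival of $Y_k$ and
$l_X(\bd Y')=l_X(\bd Y_k)$, then $i(\bd Y',\Omega)\leq10^6g^5$.
\item[\rm(ii)] If $X\in\varphi\cF_g$, then
$i(\varphi\Omega,\Omega)\leq10^7g^6$.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{bounded}]
We use a standard system of loops (compare~\cite{EW}). The cut locus of a
point $p\in X$ is a graph whose complement is a disc. It has $2g$ edges
outside a spanning tree. Join $p$ to an interior point of each of these
edges by the two minimising segments. This gives a graph $G$, made of $4g$
minimising segments, whose complement is a disc. We choose $p$ and the
interior points so that $G$ is in general position with respect to the
finitely many geodesics considered below.

Call the pieces into which $G$ cuts a geodesic its {\em chords}. The disc
$X\setminus G$ lifts injectively to the hyperbolic plane, so two chords
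cross at most once. Hence two piecewise geodesic curve systems, made of $a$
and $b$ chords, have intersection number at most $ab$.

By Theorem~\ref{crossing} the boundary of any member of a minimal ladder
meets a minimising segment $c$ in at most $36g-32$ points. So it has at
most $144g^2$ chords. It also follows that $c$ meets each pair of pants
$Q_k$ in at most $36g$ components. Each component is a shortest path in
$Q_k$, and so is each seam, so the two cross at most once. Hence a seam has
at most $145g^2$ chords. As $|\tau_i|\leq l_i/2$, the same bound holds for
each segment of $\ga_i$ in our representative of $\Sigma$. Altogether
$\Omega$ is represented by at most
$$(2g-1)\,144g^2+2(6g-6)\,145g^2\leq 2028g^3$$
chords.

In case (i) the ladder $Y_0,\ldots,Y_{k-1},Y'$ is itself minimal, so
$\bd Y'$ has at most $144g^2$ chords. In case (ii) the count just made
applies to $\varphi\Omega$ as well. Multiplying gives both bounds.
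\end{proof}

\section{The proofs}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
First we show that $\cF_g$ is a fundamental domain. It is clearly closed.
Given $X$, choose a complete minimal ladder and order the two curves of
each $\bd Y_{2j}$ by length. A mapping class carries this ordered ladder to
the standard one. The $T_i$ preserve the standard ladder and the lengths
$l_i$, and suitable powers of them give~\eqref{box}. So the translates of
$\cF_g$ cover $\cT_g$.

Call $X$ {\em generic} if distinct multicurves have distinct lengths on
$X$. Distinct multicurves have distinct real analytic length functions, so
generic points are dense. Suppose that $\varphi$ does not move the interior
of $\cF_g$ off itself. Then there is a generic $X$ such that $X$ and
$\varphi X$ both lie in $\cF_g$. The ordered complete minimal ladder of a
generic point is unique, so $\varphi$ fixes every $\ga_i$. It then
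preserves each pair of pants and each of its boundary components, except
that it may exchange the two sides of $\ga_1$ or of $\ga_{3g-3}$. The half
twists make these exchanges. Hence $\varphi$ acts on $\cT_g$ as a product
$\prod T_i^{m_i}$. By genericity the inequalities~\eqref{box} are strict at
$X$ and at $\varphi X$. So all $m_i$ vanish and $\varphi$ acts trivially.

Next we find the shape of $\cF_g$. Consider a rival $Y'$ of $Y_k$ with
$i(\bd Y',P)=0$, so that its boundary curves belong to $P$. If $k\geq1$
then $Y'$ is the union of $Y_{k-1}$ and an adjacent pair of pants of $P$,
and so $Y'=Y_k$. If $k=0$ then $Y'$ is an annulus about a non-dividing
curve of $P$. The inequalities given by these rivals, together with
$l_{3j}\leq l_{3j+1}$, amount to (b). Thus
$$\cF_g=\cC\cap H,$$
where $H$ is defined by $l(\bd Y_k)\leq l(\bd Y')$ for all rivals with
$i(\bd Y',P)>0$.

On $\cF_g$ the curve $\ga_1$ is a shortest non-dividing geodesic. By Bers'
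theorem~\cite[Chapter~5]{Bus} every surface in $\cT_g$ has a pants
decomposition whose length is bounded in terms of $g$. Every pants
decomposition contains a non-dividing curve. So $l_1$ is bounded on
$\cF_g$, and no ray of $\cC$ lies in $H$. Corollary~\ref{roof}, with
$B=\cB$, now gives the continuous function $h$ and the stated description
of $\cF_g$.

On $\cB$ use as coordinates the ratios $2\tau_i/(\omega_il_i)$, the $2g-3$
differences that (b) requires to be non-negative, and the lengths of the
$g-1$ dividing curves of $P$. Adding the coordinate $t/h(U)$ gives a
homeomorphism
$$\cF_g\cong[-1,1]^{3g-3}\times[0,\infty)^{2g-3}\times(0,\infty)^{g-1}
\times(0,1].$$
This product is a cell.

Now we show that (a), (b) and (c) suffice. They hold on $\cF_g$. A point
outside $\cF_g$ that satisfies (a) and (b) has the form $tU$ with
$U\in\cB$ and $t>h(U)$. By Corollary~\ref{roof} there is a rival $Y'$, with
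$i(\bd Y',P)>0$, whose inequality is an equality at $h(U)U\in\cF_g$ and
fails at $tU$. By Corollary~\ref{bounded}(i) this inequality is in the list
(c).

It remains to count. The system $\Omega$ cuts $\cS$ into $4g-4$ hexagons.
A multicurve in minimal position with $\Omega$, and missing the vertices,
meets each hexagon in disjoint arcs that join distinct sides. It is
determined by the number of arcs that join each of the 15 pairs of sides in
each hexagon. Hence
\begin{equation}\label{count}
\#\{\,\beta:\ i(\beta,\Omega)\leq M\,\}\leq(M+1)^{60g}.
\end{equation}
Taking $M=10^6g^5$ shows that the list has at most $g^{Cg}$ members.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{presentation}]
Let $K\subset\cT_g$ be compact. For a given ladder $Y_0,\ldots,Y_{k-1}$,
the length of a shortest choice of $\bd Y_k$ is bounded on $K$. By
induction only finitely many complete ladders are minimal at some point of
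$K$. For each of them the ratios $\tau_i/l_i$ are bounded on $K$. So $K$
meets finitely many translates of $\cF_g$.

Let $\varphi\in E$. By Corollary~\ref{bounded}(ii) and~\eqref{count} there
are at most $g^{Cg}$ possibilities for the pair
$(\varphi P,\varphi\Sigma)$. The stabiliser of the pair $(P,\Sigma)$ acts
freely on the $24g-24$ oriented edges of the graph $\Omega$. After
increasing $C$ this gives the bound on $E$.

For the presentation we use Macbeath's theorem~\cite{Mac}. It says that the
stated presentation holds, with $V$ in place of $\cF_g$, for any group
acting on a simply connected manifold and any open path connected set $V$
whose translates cover. For $X\in\cT_g$ let $\varepsilon(X)>0$ be the
Teichm\"uller distance from $X$ to the union of the translates of $\cF_g$
that do not contain $X$. Let $V$ be the union of the open balls of radius
$\varepsilon(X)/2$ about the points $X\in\cF_g$. It is path connected by
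Theorem~\ref{main}.

Suppose that finitely many translates $\varphi_jV$ have a common point.
This point lies in balls as above, with centres $X_j\in\varphi_j\cF_g$. If
$\varepsilon(X_1)$ is the largest of the numbers $\varepsilon(X_j)$, then
each $X_j$ is at distance less than $\varepsilon(X_1)$ from $X_1$. So $X_1$
lies in every $\varphi_j\cF_g$. Thus $V$ and $\cF_g$ give the same
generators and the same relations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tiles}]
Every surface has a shortest pants decomposition, and a generic surface has
only one. This gives the first assertion. The set $\cV(P)$ is defined by
$l(P)\leq l(P')$ for all $P'\neq P$, and each such $P'$ has $i(P',P)>0$. By
Bers' theorem $\cV(P)$ contains no entire ray in the coordinates of $P$.
Apply Corollary~\ref{roof} with $B=\{l(P)=1\}\cong\R^{6g-7}$. It shows that
$\cV(P)\cong\R^{6g-7}\times(0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crossing}]
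Orient $c$, and write $|\cdot|$ for the length of a path.

First let $k=0$, and let $\ga$ be the core geodesic of $Y_0$. Suppose that
$c$ meets $\ga$ in three or more points, and let $x,y$ be the first two.
The part of $c$ from $x$ to $y$ is strictly shorter than each arc of $\ga$
between these points. Otherwise that arc, followed by the rest of $c$,
would be a minimising path with a corner. So this part of $c$ forms, with
the two arcs of $\ga$, two simple closed curves shorter than $\ga$. Their
sum is homologous to $\ga$ modulo 2, so one of them is non-dividing. This
contradicts minimality. Hence $n_0\leq4$.

Now let $k\geq1$. We show that $n_k\leq n_{k-1}+18$. Take $Q_k$ and $Y_k$
to have geodesic boundary. For the moment suppose that $k<2g-2$, so that
$Y_k$ is embedded.

Apart from at most two components at the ends of $c$, the part of $c$ in
$Q_k$ consists of disjoint essential arcs from boundary to boundary. The
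end components contribute at most 2 to $n_k$. The arcs from $\bd Y_{k-1}$
to $\bd Y_k$ contribute at most $n_{k-1}$. Call an arc with both ends on
$\bd Y_k$ a {\em strand}. We must show that there are at most 8 strands.

If $k$ is odd then all strands are parallel in $Q_k$, and we say that they
have type~I. If $k$ is even there are three possible isotopy classes. The
strands that join the two curves of $\bd Y_k$ have type~I. The strands that
return to the curve from which they start have type~II, and there are two
such classes. Parallel strands lie side by side in a rectangle, and $c$
crosses this rectangle in one of two directions. It is enough to show that,
in each direction, there are at most two strands of type~I and at most one
strand in each class of type~II.

Consider two parallel strands $s,s'$ with the same direction, where $s$
comes first along $c$. Let $s$ run from $p$ to $q$, let $s'$ run from $p'$
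to $q'$, and let $e$ be the part of $c$ from $q$ to $p'$. The strands bound
a rectangle $R\subset Q_k$. Its other sides are arcs of $\bd Y_k$: an arc
$u$ from $p$ to $p'$ and an arc $v$ from $q$ to $q'$. Since $c$ is
minimising,
$$|s|+|e|<|u|,\qquad |e|+|s'|<|v| .$$
The inequalities are strict because a minimising path has no corners. Let
$W$ be the closure of $Y_k\setminus R$. Its boundary has length
$|\bd W|=l(\bd Y_k)-|u|-|v|+|s|+|s'|$, and so
\begin{equation}\label{gain}
|\bd W|+2|e|<l(\bd Y_k).
\end{equation}
By a {\em bridge} we mean a subarc of $e$ that meets $W$ exactly in its two
endpoints. If $b$ is a bridge, then the boundary of a regular neighbourhood
of $W\cup b$ has geodesic length at most $|\bd W|+2|b|$. By~\eqref{gain} and
minimality,
\begin{equation}\label{none}
\text{for no bridge $b$ is a regular neighbourhood of $W\cup b$ a rival of
$Y_k$.}
\end{equation}

Suppose that $s,s'$ have type~II. Then $W$ has two components. One is
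$Y_{k-1}$ with a collar added. The other is an annulus about a curve of
$\bd Y_k$, and this curve does not divide $\cS\setminus Y_{k-1}$. The arc
$e$ runs from one component to the other, so some bridge $b$ joins them. A
regular neighbourhood of $W\cup b$ is then connected, has Euler
characteristic $-k$, has two boundary curves and has connected complement.
It is a rival, contrary to~\eqref{none}. This settles type~II.

Suppose that $s,s'$ have type~I. Then $W$ is $Y_{k-1}$ with collars added,
and $Y_k$ is $W$ with the band $R$ attached. We choose a class
$z\in H_1(\cS\setminus Y_{k-1};\Z_2)$, independently of the pair $s,s'$, as
follows. If $k$ is odd, $z$ is represented by a curve parallel to one
boundary curve of $Y_{k-1}$. If $k$ is even, $z$ is represented by a curve
that crosses $Q_k$ once, parallel to the strands of type~I, and closes up
in the connected set $\cS\setminus Y_k$. Intersection with $z$ is a
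homomorphism from
$$H_1(\cS,W;\Z_2)\cong H_1(\cS,Y_{k-1};\Z_2)$$
to $\Z_2$, and $z\cdot u=1$.

Suppose that a bridge $b$ had $z\cdot b=1$. If $k$ is odd, $b$ would join
the two boundary curves of $W$. If $k$ is even, $b$ would not divide
$\cS\setminus W$. In both cases a regular neighbourhood of $W\cup b$ would
be a rival, contrary to~\eqref{none}. Relative to $W$ the arc $e$ is the
sum of its bridges, so $z\cdot e=0$. Let $\zeta(s,s')$ be the closed curve
formed by $u$ and the part of $c$ between $p$ and $p'$. Since $s\subset W$,
we conclude that
$$z\cdot\zeta(s,s')=1 .$$
If there were three strands $s,s',s''$ of type~I with the same direction,
this would hold for all three pairs. But
$$\zeta(s,s')+\zeta(s',s'')+\zeta(s,s'')=0$$
as a chain modulo 2, which is a contradiction. This settles type~I. (The
parity argument is a form of Thomassen's three-path condition~\cite{Tho}.)

Finally let $k=2g-2$, so that both curves of $\bd Y_k$ are represented by
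one geodesic. The strands, the rectangles and the strict
inequality~\eqref{gain} still make sense in the surface cut along this
geodesic. Realise $Y_k$ as the complement of a thin annulus about the
geodesic, and shorten the strands accordingly. All the lengths on the left
of~\eqref{gain} vary continuously with the width of the annulus.
So~\eqref{gain} still holds when the width is small, and the argument above
applies unchanged.
\end{proof}

\end{document}
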